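# Scan-free direct measurement of the Kirkwood-Rihaczek distribution of a light beam at the quantum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a static interferometer that measures the whole Kirkwood-Rihaczek (KR) distribution of a coherent or partially coherent beam in one exposure. It superposes the near field of the beam on a rotated copy of its far field. At position resolution $a$ and momentum resolution $1/A$, its shot-noise variance grows as the sum of $1/a$ and $A$, whereas classical shadows and the existing scan-free interferometer give their product. We also determine the quantum limit of this task at high resolution, including its constant, for unbiased measurements made one photon at a time. The interferometer reaches this limit for all Gaussian Schell-model beams, and a version with mode sorters reaches it for every beam of finite position and momentum spread. For coherent beams, joint measurements on many photons do no better. For the unsmoothed distribution, one fixed setting attains the minimax error rate among all quantum measurements and all estimators. The work is theoretical.

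## I. Introduction

The Kirkwood-Rihaczek distribution, also called the Kirkwood-Dirac distribution, is a complex function of position and momentum that determines the transverse state of a beam [1,2]. Its marginals are the near-field and far-field intensities. It is useful in optics because it can be read from an interference signal without an inverse Radon transform.

Bollen, Sua and Lee [3] measured it with the two-local-oscillator (LO) heterodyne method of Ref. [4]. A focused LO of width $a$ sets the position resolution, and a collimated LO of width $A$ sets the momentum resolution. The product $a/A$ can therefore lie far below the Fourier limit. Their apparatus visits one phase-space point at a time, and they did not determine how many photons such resolution costs.

Later work has reduced the scanning. Weak measurement scans position only [5], and there are compressive [6] and characteristic-function [7] variants. The closest apparatus to ours is that of Zhou *et al.* [8]. It records a density matrix without scanning, by interfering a beam with a copy rotated through $90^\circ$. Classical shadows [9] likewise estimate all matrix elements from one data set. For the KR distribution, both of these methods have a variance per photon of order $A/a$ (Sec. IV B).

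Quantum estimation theory gives partial guidance on whether this is necessary. Randomized measurements are optimal up to constant factors under a promise of purity or low rank [10]. In finite dimension, an entangled measurement on all copies can suppress the product term [11]. The high-precision cost of estimating a finite list of observables has been expressed as an optimization over measurements [12]. Minimax rates are known for the Wigner function under homodyne detection [13]. To our knowledge, neither the quantum limit for the KR distribution nor an optical measurement attaining it has been given.

In this paper, we obtain both. With $N$ photons, the smallest possible peak variance over a large region of phase space is asymptotically

$$
\frac{1}{8\pi^{5/2}N}\left(\frac{\lambda_x}{a}+\lambda_pA\right),
$$

where $\lambda_x$ and $\lambda_p$ are effective widths of the beam. Improving both resolutions by a factor $M$ thus costs $M$ times as many photons, rather than $M^2$ times as many. Section II derives the lower bound. Section III describes the interferometer and calculates its noise. Section IV shows that the bound is attained and treats examples.

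## II. Fisher Information Approach

We describe one transverse coordinate by a density operator $\rho$ on $L^2(\mathbb R)$, and consider $N$ independent photons in this state. This model covers single photons and photon counting of laser light. It also covers partially coherent light with much less than one photon per coherence time. We set $\langle x|p\rangle=e^{ixp}/\sqrt{2\pi}$, and a tilde denotes the Fourier transform. The KR distribution is

$$
K(x,p)=\langle x|p\rangle\langle p|\rho|x\rangle , \tag{1}
$$

which is written $\mathcal K^*$ in Ref. [3], up to normalization. The focused and collimated windows are

$$
|u_x\rangle=e^{-a^2\hat p^2/2}|x\rangle,\qquad |v_p\rangle=e^{-\hat x^2/2A^2}|p\rangle,\qquad
\|u\|^2=\frac{1}{2\sqrt\pi\,a},\qquad \|v\|^2=\frac{A}{2\sqrt\pi}. \tag{2}
$$

The distribution at finite resolution is

$$
K_{a,A}(x,p)=\langle x|p\rangle\langle v_p|\rho|u_x\rangle . \tag{3}
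$$

We omit the subscripts on $u$ and $v$ when the point is fixed.

A *strategy* measures the photons one at a time. It may use any positive operator-valued measure (POVM) on each photon, chosen in the light of earlier outcomes. It returns estimates $\hat K(x,p)$ that are unbiased for $K_{a,A}(x,p)$ for every state. The least peak noise on a region $\Omega$ is

$$
\mathcal N(\Omega)=\inf_{N,\ \text{strategies}}\ \sup_{(x,p)\in\Omega}N\,\mathrm{Var}_\rho\,\hat K(x,p), \tag{4}
$$

where $\mathrm{Var}\,z=\mathbb E|z-\mathbb Ez|^2$.

Let $I(x)=\langle x|\rho|x\rangle$ and $J(p)=\langle p|\rho|p\rangle$ be the two intensity profiles. We define the widths

$$
\ell_x=\Big(\int\sqrt I\,dx\Big)^2,\qquad \ell_p=\Big(\int\sqrt J\,dp\Big)^2 ,
$$

$$
\lambda_x=2\pi\sup_\mu\big\|\mu(\hat p)^{1/2}\sqrt\rho\big\|_1^2,\qquad
\lambda_p=2\pi\sup_\nu\big\|\nu(\hat x)^{1/2}\sqrt\rho\big\|_1^2 . \tag{5}
$$

Here $\mu$ and $\nu$ are continuous probability densities of compact support. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms. Unless stated otherwise, $\ell_x$ and $\ell_p$ are assumed finite. This holds whenever the beam has finite rms widths in both planes.

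The trace norm dominates the Hilbert-Schmidt norm. In the other direction, Hölder's inequality gives

$$
\|\mu(\hat p)^{1/2}\sqrt\rho\|_1\le\|\mu(\hat p)^{1/2}I(\hat x)^{1/4}\|_2\,\|I(\hat x)^{-1/4}\sqrt\rho\|_2=\sqrt{\ell_x/2\pi}.
$$

Hence

$$
2\pi\max J\le\lambda_x\le\ell_x,\qquad 2\pi\max I\le\lambda_p\le\ell_p . \tag{6}
$$

The left inequalities are equalities for pure states. The right ones are forms of the min- and max-entropy uncertainty relation of Furrer *et al.* [14]. We will show that $\mathcal N(\Omega)$ is asymptotically

$$
\mathcal N_0=\frac{1}{8\pi^{5/2}}\left(\frac{\lambda_x}{a}+\lambda_pA\right). \tag{7}
$$

For the lower bound we sum the Fisher information over many perturbations, as Gill and Massar did [15]. Fix $\mu$, $\nu$ and two operators $C,D$ of finite rank. For each point $(x,p)$ and each small complex $\theta$, put

$$
R_\theta=\sqrt\rho+\theta\,|v\rangle\langle u|D^\dagger+\bar\theta\,|u\rangle\langle v|C^\dagger,\qquad
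\rho_\theta=\frac{R_\theta R_\theta^\dagger}{\mathrm{Tr}\,R_\theta R_\theta^\dagger}.
$$

The derivative with respect to $\theta$ at zero, with $\bar\theta$ held fixed, is

$$
\Delta=\Delta_0-\rho\,\mathrm{Tr}\Delta_0,\qquad
\Delta_0=\sqrt\rho\,C|v\rangle\langle u|+|v\rangle\langle u|D^\dagger\sqrt\rho . \tag{8}
$$

The law of the measurement record is a polynomial in $\theta,\bar\theta$ divided by $(\mathrm{Tr}\,R_\theta R_\theta^\dagger)^N$. We may therefore differentiate the unbiasedness condition under the integral sign. The Cauchy-Schwarz inequality then gives

$$
|\langle v|\Delta|u\rangle|^2\le 2\pi F_N\,\mathrm{Var}\,\hat K(x,p), \tag{9}
$$

where the Fisher information $F_N$ is the mean squared modulus of the score.

The conditional scores of successive photons are uncorrelated, so $F_N$ is a sum of $N$ expected one-photon informations. The information of a POVM is the increasing limit of that of its finite coarse-grainings. It cannot decrease when an element is split into parts of rank one. It is therefore enough to bound the information of a countable POVM $\sum_e|e\rangle\langle e|=1$. Removing the mean from the score only lowers its mean square, so

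$$
F\le\sum_e\frac{|\langle e|\Delta_0|e\rangle|^2}{\langle e|\rho|e\rangle}
=\sum_e\Big|\langle f_e|C|v\rangle\langle u|e\rangle+\langle e|v\rangle\langle u|D^\dagger|f_e\rangle\Big|^2 . \tag{10}
$$

Here $f_e=\sqrt\rho\,e/\|\sqrt\rho\,e\|$. Outcomes with $\sqrt\rho\,e=0$ contribute nothing and are omitted.

We now average over $(x,p)$ with the density $\nu(x)\mu(p)$, and denote this average by a bar. Define

$$
U=\int\nu\,|u_x\rangle\langle u_x|\,dx=e^{-a^2\hat p^2/2}\,\nu(\hat x)\,e^{-a^2\hat p^2/2},
$$

$$
V=\int\mu\,|v_p\rangle\langle v_p|\,dp=e^{-\hat x^2/2A^2}\mu(\hat p)\,e^{-\hat x^2/2A^2}.
$$

Their traces are $\|u\|^2$ and $\|v\|^2$. Their operator norms stay bounded, and they converge strongly to $\nu(\hat x)$ and $\mu(\hat p)$ as $a\to0$ and $A\to\infty$. The average of a term in Eq. (10) is

$$
\langle f_e|CVC^\dagger|f_e\rangle\langle e|U|e\rangle+\langle f_e|DUD^\dagger|f_e\rangle\langle e|V|e\rangle
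+2\,\mathrm{Re}\,\langle f_e|CV|e\rangle\langle f_e|DU|e\rangle .
$$

Summing over $e$, we find for every POVM

$$
\overline F\le\|CVC^\dagger\|\,\|u\|^2+\|DUD^\dagger\|\,\|v\|^2+2\|CV\|_2\|DU\|_2 . \tag{11}
$$

The averaged signal is

$$
\overline{\langle v|\Delta|u\rangle}=\|u\|^2\,\mathrm{Tr}(\sqrt\rho\,CV)+\|v\|^2\,\mathrm{Tr}(D^\dagger\sqrt\rho\,U)
-\mathrm{Tr}\big[(\sqrt\rho\,C+D^\dagger\sqrt\rho)V\rho U\big]. \tag{12}
$$

Since $C$ and $D$ have finite rank, the last terms of Eqs. (11) and (12) stay bounded.

It remains to choose $C$ and $D$. Let $0<c_1<\|\mu(\hat p)^{1/2}\sqrt\rho\|_1$, and let $\chi$ be the projector onto $\{\mu(\hat p)>\delta\}$. For small $\delta$, duality of the trace norm gives a finite-rank contraction $W$ with $\mathrm{Tr}(\sqrt\rho\,W\mu^{1/2}\chi)=c_1$. Then $C=c_1W\mu^{-1/2}\chi$ satisfies

$$
\mathrm{Tr}\big(\sqrt\rho\,C\mu(\hat p)\big)=c_1^2,\qquad \|C\mu(\hat p)C^\dagger\|\le c_1^2 .
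$$

Choose $D$ in the same way from $\nu$, with a constant $c_2$. Put $S=c_1^2\|u\|^2+c_2^2\|v\|^2$. The signal (12) is then $[1+o(1)]S$, and the information (11) is at most $[1+o(1)]S$. Averaging Eq. (9) gives

$$
\mathcal N(\Omega)\ge[1-o(1)]\,\frac{S}{2\pi}\qquad\text{for }\Omega\supset\operatorname{supp}\nu\times\operatorname{supp}\mu . \tag{13}
$$

We can take $c_1^2$ and $c_2^2$ arbitrarily close to $\lambda_x/2\pi$ and $\lambda_p/2\pi$. Then $S/2\pi$ is within any prescribed relative error of $\mathcal N_0$.

For a pure state $\rho=|\psi\rangle\langle\psi|$, the same bound holds for joint measurements. In this case $\Delta=|\psi\rangle\langle\phi_1|+|\phi_2\rangle\langle\psi|$ with $\phi_1,\phi_2\perp\psi$. Define an isometry $\mathcal J$ by

$$
\mathcal J\psi=\psi^{\otimes N},\qquad
\mathcal J\phi=N^{-1/2}\sum_{j=1}^N\psi^{\otimes(j-1)}\otimes\phi\otimes\psi^{\otimes(N-j)}\quad(\phi\perp\psi).
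$$

The $N$-photon state is $\mathcal J\rho\mathcal J^\dagger$, and its derivative is $\sqrt N\,\mathcal J\Delta\mathcal J^\dagger$. A joint POVM $\Pi$ therefore has $N$ times the information of the one-photon POVM $\mathcal J^\dagger\Pi\mathcal J$, to which Eq. (11) applies.

This argument also covers locally unbiased measurements of a laser pulse with mean photon number $N$ and an external phase reference. There $\mathcal J\psi$ is the coherent state, and $\mathcal J\phi$ is that state with one photon added in the mode $\phi$.

## III. Details of the Proposed Experiment

As in Ref. [8], the second transverse coordinate is in a known mode and serves as an ancilla. We add a Fourier lens, shape the ancilla, and read the image differently.

1. A beam splitter with real amplitudes $t(\hat x)$ and $r(\hat x)$, where $t^2+r^2=1$, divides the beam.
2. The first arm images the unknown field onto the camera axis $\xi$. Its ancilla mode is converted to $\sqrt{\alpha(\eta)}$ along the other axis $\eta$.
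3. In the second arm, a cylindrical lens Fourier transforms the unknown field and a Dove prism exchanges the axes. The far field now lies along $\eta$, and the ancilla is converted to $\sqrt{\beta(\xi)}$.
4. The arms are recombined with orthogonal polarizations. A lossless polarization analyzer has four ports $k=0,1,2,3$, each followed by a photon-counting camera.

Here $\alpha$ and $\beta$ are probability densities. We take them bounded below by an inverse polynomial. All estimators below are then bounded, so their expectations exist for every state.

For an input $\psi$, the amplitude at the point $(\xi,\eta)$ of port $k$ is

$$
\Phi_k(\xi,\eta)=\tfrac12\Big[\sqrt{\alpha(\eta)}\,\langle\xi|t|\psi\rangle+i^k\sqrt{\beta(\xi)}\,\langle\eta|r|\psi\rangle\Big], \tag{14}
$$

where $|\xi\rangle$ is a position state and $|\eta\rangle$ is a momentum state. For a general $\rho$, the detection densities $P_k$ obey

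$$
\sum_kP_k=\alpha(\eta)\,t(\xi)^2I(\xi)+\beta(\xi)\,J_r(\eta),\qquad
\sum_ki^kP_k=\sqrt{\alpha(\eta)\beta(\xi)}\;\langle\xi|t\rho r|\eta\rangle , \tag{15}
$$

with $J_r(\eta)=\langle\eta|r\rho r|\eta\rangle$. The first expression integrates to one, so no photon is discarded. For a balanced splitter, the second is $\sqrt{\pi\alpha\beta/2}\;e^{i\xi\eta}K^*(\xi,\eta)$. The cameras thus display the KR distribution itself, up to a known factor.

The obvious estimate of $K_{a,A}(x,p)$ averages the pixels near $(x,p)$. That uses a patch of area $a/A$, and its variance per photon is of order $A/a$. However, Hermiticity of $\rho$ makes $\langle p|\rho|x\rangle$ the Fourier transform of its own complex conjugate. Every pixel can therefore contribute to every point. We assign to each detection $(\xi,\eta,k)$ the number

$$
Z=\frac{i^k\,\langle v/t|\xi\rangle\langle\eta|u/r\rangle}{\sqrt{\alpha(\eta)\beta(\xi)}},
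\qquad \hat K(x,p)=\frac{\langle x|p\rangle}{N}\sum_{j=1}^NZ_j , \tag{16}
$$

where $v/t$ and $u/r$ are quotients of position wave functions. The second identity in Eq. (15) gives

$$
\mathbb EZ=\langle v/t|\,t\rho r\,|u/r\rangle=\langle v|\rho|u\rangle .
$$

The estimate is exactly unbiased for every state. The first identity gives the exact second moment,

$$
\mathbb E|Z|^2=\|u/r\|^2X_1+\|v/t\|^2X_2, \tag{17}
$$

$$
X_1=\int|v(\xi)|^2\frac{I(\xi)}{\beta(\xi)}\,d\xi,\qquad
X_2=\int|\langle\eta|u/r\rangle|^2\frac{J_r(\eta)}{\alpha(\eta)}\,d\eta .
$$

The focused window is a plane wave in the far field, and the collimated window is a plane wave in the near field. Thus $|\tilde u|^2$ and $|v|^2$ are at most $1/2\pi$. With $t=r=1/\sqrt2$, we obtain the following.

**Result 1.** *For every state, all $a,A>0$ and every point of the plane, the balanced interferometer gives*

$$
N\,\mathrm{Var}\,\hat K(x,p)\le\frac{1}{4\pi^{5/2}}\left(\frac1a\int\frac I\beta\,d\xi+A\int\frac J\alpha\,d\eta\right). \tag{18}
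$$

The apparatus does not depend on $a$, $A$ or $(x,p)$, so these can be chosen after the exposure. For a balanced splitter, $\hat K$ is one two-dimensional Fourier transform of the weighted image. In Ref. [3] both windows are translated and tilted together. This preserves their norms and the bound $1/2\pi$, so Eq. (18) holds for that convention too.

If $\alpha$ and $\beta$ are Lorentzian, the integrals in Eq. (18) are finite for every beam with finite rms widths. Their infima are $\ell_x$ and $\ell_p$, approached by $\beta\propto\sqrt I$ and $\alpha\propto\sqrt J$. We call these profiles *matched*, and always mix in a small Lorentzian fraction $\varepsilon$ to keep $Z$ bounded. Matching requires only the two intensity profiles. A mismatch changes the noise but causes no bias.

The balanced splitter wastes a factor of two, because each window loses half its light. A graded splitter recovers this factor. Take $r(\xi)=r_0e^{-\xi^2/2R^2}$ with $0<r_0<1$. Given a bounded $\Omega$ and $\varepsilon>0$, choose $r_0$ near one and $R$ large. For all small $a$ and large $A$, uniformly on $\Omega$,

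$$
\|u/r\|^2\le(1+\varepsilon)\|u\|^2,\qquad
\Big(\int\frac{|u|}{r}\,d\xi\Big)^2\le1+\varepsilon,\qquad
\|v/t\|^2\le(1+\varepsilon)\|v\|^2 . \tag{19}
$$

The first two bounds hold because $u_x$ concentrates at $x$, where $r$ is near one. The third holds because $\|v/t\|^2-\|v\|^2\le(2\pi)^{-1}\int r^2/t^2\,d\xi$, which is finite and independent of $A$.

Multiplication by $r$ convolves each momentum wave function with a positive Gaussian $q$ of integral $r_0$. Minkowski's inequality gives $\sqrt{J_r}\le q*\sqrt J$, and hence $(\int\sqrt{J_r})^2\le\ell_p$. The second bound in Eq. (19) gives $|\langle\eta|u/r\rangle|^2\le(1+\varepsilon)/2\pi$. With $\beta$ matched to $I$ and $\alpha$ matched to $J_r$, Eq. (17) becomes

$$
\sup_\Omega N\,\mathrm{Var}\,\hat K\le\frac{1+O(\varepsilon)}{8\pi^{5/2}}\left(\frac{\ell_x}{a}+\ell_pA\right). \tag{20}
$$

## IV. Results

### A. Measurement of a general beam

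Equation (20) has the same form as Eq. (7), with $\ell$ in place of $\lambda$. We close this gap by placing a mode sorter in each arm.

Replace $|\xi\rangle$ and $|\eta\rangle$ in Eq. (14) by orthonormal bases $\{e_m\}$ and $\{e'_n\}$, and replace the ancilla densities by positive probabilities $\beta_m$ and $\alpha_n$. The calculation leading to Eq. (17) is unchanged, and now

$$
X_1=\sum_m|\langle e_m|v/t\rangle|^2\,\frac{\langle e_m|t\rho t|e_m\rangle}{\beta_m}. \tag{21}
$$

The expression for $X_2$ is the same with $e'_n,u,r,\alpha_n$ in place of $e_m,v,t,\beta_m$.

The vector $w(p)=\sqrt\rho\,|p\rangle$ is continuous in $p$, because it is the Fourier transform of a vector function with integrable norm $\sqrt I$. We first construct an operator $Y$ such that

$$
|w(p)\rangle\langle w(p)|\le Y\ \text{ for all }p,\qquad \mathrm{Tr}\,Y\le\lambda_x/2\pi . \tag{22}
$$

The construction uses the equivalence argument of optimal experimental design [16]. Take finitely many vectors $w_i=w(p_i)$. Maximize $g=\mathrm{Tr}\,B^{1/2}$ over the mixtures $B=\sum_i\mu_i|w_i\rangle\langle w_i|$.

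The maximizer is invertible on the span of the $w_i$. Otherwise, moving a weight $\delta$ to a vector outside its range would gain an amount of order $\sqrt\delta$ and lose only $O(\delta)$. The derivative toward each vertex is nonpositive, which gives $\langle w_i|B^{-1/2}|w_i\rangle\le g$. Thus $gB^{1/2}$ dominates every $|w_i\rangle\langle w_i|$ and has trace $g^2$.

Now replace the atoms $\mu_i$ by narrow continuous bumps. The operators $\sqrt\rho\,\mu(\hat p)\sqrt\rho$ converge to $B$, and the trace of the square root is lower semicontinuous. Hence $g^2\le\lambda_x/2\pi$. Finally, let the points $p_i$ exhaust the rationals. Any weak limit point of the operators $gB^{1/2}$ satisfies Eq. (22).

Next choose $Y_0$ diagonal in an eigenbasis of $\rho$, with positive eigenvalues $y_n$. We require $\sum y_n\le\varepsilon\lambda_x/2\pi$ and $\rho_n/y_n\to0$, which is possible because the eigenvalues $\rho_n$ are summable. Put $Y'=Y+Y_0$. The operator

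$$
T=Y'^{-1/2}\sqrt\rho\;t=\big(Y'^{-1/2}Y_0^{1/2}\big)\big(Y_0^{-1/2}\sqrt\rho\big)\,t
$$

is compact, since its first factor is a contraction and its second is compact. Let $\{e_m\}$ be an eigenbasis of $T^\dagger T$. Write $Te_m=s_mh_m$, where the $h_m$ with $s_m>0$ are orthonormal. Then

$$
\langle e_m|t\rho t|e_m\rangle=s_m^2\langle h_m|Y'|h_m\rangle .
$$

For $s_m>0$, choose $\beta_m\ge(1-\varepsilon)\langle h_m|Y'|h_m\rangle/\mathrm{Tr}\,Y'$. Equation (21) gives

$$
X_1\le\frac{\mathrm{Tr}\,Y'}{1-\varepsilon}\,\|T(v/t)\|^2
=\frac{\mathrm{Tr}\,Y'}{1-\varepsilon}\,\big\|Y'^{-1/2}\sqrt\rho\,v\big\|^2
\le\frac{1+\varepsilon}{1-\varepsilon}\,\frac{\lambda_x}{2\pi}. \tag{23}
$$

In the last step, $\sqrt\rho\,v_p$ is a Gaussian average of the vectors $w(p')$. By Eq. (22), these all lie in the closed convex set $\{Y'^{1/2}h:\|h\|\le1\}$.

A weight of at least $\varepsilon$ remains. We distribute it so that each $\beta_m$ is positive and at least a fixed multiple of $b_m=\sup_\Omega|\langle e_m|v_p/t\rangle|^2$. The $b_m$ are summable by the one-dimensional Sobolev inequality, because $v_p/t$ is continuously differentiable in $p$ as a vector.

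The same construction in the second arm gives $X_2\le[1+O(\varepsilon)]\lambda_p/2\pi$. The lower bounds on $\beta_m$ and $\alpha_n$ make $Z$ bounded, so the estimate is again unbiased for every state. Combining Eqs. (13), (17), (19) and (23), we obtain the quantum limit.

**Result 2.** *Suppose that $\ell_x$ and $\ell_p$ are finite, and let $\varepsilon>0$. There is a square $\Omega_0$ such that, for every bounded $\Omega\supset\Omega_0$ and all sufficiently small $a$ and large $A$,*

$$
(1-\varepsilon)\,\mathcal N_0\le\mathcal N(\Omega)\le(1+\varepsilon)\,\mathcal N_0 . \tag{24}
$$

*The upper bound is attained by linear optics without feedback. For pure states, the lower bound also holds for joint measurements on all $N$ photons.*

### B. Measurement of Gaussian and Schell-model beams

The sorters of Sec. IV A depend on $\rho$. For the standard model of partially coherent light, they are unnecessary. A Schell-model beam [17] has a degree of coherence that depends only on separation:

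$$
\langle x|\rho|x'\rangle=\sqrt{I(x)I(x')}\int e^{ik(x-x')}\,m(dk), \tag{25}
$$

where $m$ is a probability measure. We show that $\lambda_x=\ell_x$ for these beams, using Uhlmann's overlap bound [18].

Put $\psi_0=\sqrt I$ and $\psi_k=e^{ik\hat x}\psi_0$. Let $\varphi$ be a narrow continuous probability density of compact support around zero. Define

$$
\gamma=\langle\psi_0|\varphi(\hat p)|\psi_0\rangle^{1/2},\qquad g_k=e^{ik\hat x}\varphi(\hat p)\psi_0/\gamma .
$$

Then $\langle\psi_k|g_k\rangle=\gamma$, and the Cauchy-Schwarz inequality gives $|g_k\rangle\langle g_k|\le\varphi(\hat p-k)$. Consider the two maps from $L^2(m)$ given by

$$
\Psi h=\int h(k)\,\psi_k\,m(dk),\qquad Gh=\int_{|k|\le k_0}h(k)\,g_k\,m(dk).
$$

Let $\mu$ be the normalized convolution of $\varphi$ with the restriction of $m$ to $[-k_0,k_0]$. We have $\Psi\Psi^\dagger=\rho$ and $GG^\dagger\le\mu(\hat p)$. Hence $\Psi=\sqrt\rho\,W_1$ and $G=\mu(\hat p)^{1/2}W_2$ for contractions $W_1$ and $W_2$. It follows that

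$$
\|\mu(\hat p)^{1/2}\sqrt\rho\|_1\ge|\mathrm{Tr}\,\Psi^\dagger G|=\gamma\,m([-k_0,k_0]).
$$

As $\varphi$ narrows, $\gamma^2\to|\tilde\psi_0(0)|^2=\ell_x/2\pi$. Letting $k_0\to\infty$ gives $\lambda_x\ge\ell_x$, and Eq. (6) gives equality. Exchanging $x$ and $p$ shows that $\lambda_p=\ell_p$ when the far field has the Schell form.

A Gaussian Schell-model beam at its waist has this form in both planes. If its rms widths are $\sigma_x$ and $\sigma_p$, then $\ell_x=\sqrt{8\pi}\,\sigma_x$ and $\ell_p=\sqrt{8\pi}\,\sigma_p$.

**Result 3.** *For a beam of Schell form in both planes, the interferometer of Sec. III, with a graded splitter and matched ancillas, attains the limit (24) without mode sorters. For a Gaussian Schell-model beam at its waist, with any degree of coherence, the limit is*

$$
\mathcal N_0=\frac{1}{2\sqrt2\,\pi^2}\left(\frac{\sigma_x}{a}+\sigma_pA\right). \tag{26}
$$

For the coherent beam $e^{-x^2/2\sigma^2}$ studied in Ref. [3], this is $\mathcal N_0=(\sigma/a+A/\sigma)/4\pi^2$. We compare three earlier methods with this value.

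*Two-LO heterodyne detection* [3]. In an ideal version, the two beat amplitudes carry independent vacuum noises of variances $\|u\|^2$ and $\|v\|^2$. With $n$ signal photons at a raster point, the product of the beats gives

$$
2\pi\,\mathrm{Var}\,\hat K=\frac{\|u\|^2|\langle v|\psi\rangle|^2+\|v\|^2|\langle u|\psi\rangle|^2}{n}+\frac{\|u\|^2\|v\|^2}{n^2}. \tag{27}
$$

At the beam center, the first term contributes asymptotically $\mathcal N_0/n$ to the variance. A raster of $n_{\rm pts}$ points has $n=N/n_{\rm pts}$, so it lies at least a factor $n_{\rm pts}$ above the limit. At steps $a$ and $1/A$, a unit area already contains $A/a$ points. The present scheme gives every point the peak precision that the ideal two-LO method has when all the light is spent on a single point.

*Interference of two near fields* [8]. Without the Fourier lens, Eq. (17) holds with $X_2=\int|u|^2I/\alpha\,d\xi$. This is asymptotically $\|u\|^2I(x)/\alpha(x)$. The variance is then of order $A/a$ wherever the beam is bright, for any fixed continuous ancilla profile.

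*Classical shadows* [9]. For Haar-random bases in dimension $d$ and a traceless operator $O$, the second moment of the estimator is

$$
\frac{d+1}{d+2}\Big[\mathrm{Tr}\,O^\dagger O+\mathrm{Tr}\,\rho\,(O^\dagger O+OO^\dagger)\Big].
$$

For $O=|u\rangle\langle v|$ and large $d$, the first term alone contributes $A/(8\pi^2a)$ to $N\,\mathrm{Var}\,\hat K$.

The experiment of Ref. [3] used $\sigma=0.85$ mm, $a=81\ \mu$m and $A=2.6$ mm. With matched ancillas, the bound (18) is then about $0.69$ at every point, and the product term $A/(8\pi^2a)$ is about $0.41$. At this resolution, the main gain is the removal of the raster. If both resolutions are improved a hundredfold, these two numbers become about $69$ and $4100$.

### C. Measurement of a Gaussian beam obscured by a wire

The second beam of Ref. [3] has hard edges, so $\ell_p$ is infinite. Its field has bounded variation, and hence $J(\eta)\le c/(1+|\eta|)^2$ in units of the beam width.

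Use the balanced splitter and a matched $\beta$. Take $\alpha\propto e^{-a^2\eta^2/2}/(1+|\eta|)$, with the usual Lorentzian admixture. Equation (17) gives

$$
X_2\le c'\left(\int\frac{e^{-a^2\eta^2/2}}{1+|\eta|}\,d\eta\right)^2=O\big(\ln^2(1/a)\big).
$$

Thus $N\,\mathrm{Var}\,\hat K=O\big(1/a+A\ln^2(1/a)\big)$ on the whole plane. Sharp edges add at most a squared logarithm to the sum law.

### D. Measurement of the unsmoothed distribution

We finally drop the windows from the target and allow biased estimators. In dimensionless units, let $\mathcal C$ be the set of all states with

$$
\int|x|^{2s}I\,dx+\int|p|^{2s}J\,dp\le L,\qquad s>\tfrac12 . \tag{28}
$$

We assume that $L$ exceeds the value of the left side for the Gaussian $\pi^{-1/4}e^{-x^2/2}$. Below, $c$ denotes positive constants independent of $N$ and $M$.

Use the balanced interferometer with the fixed profiles

$$
\alpha(y)=\beta(y)=\frac{1}{2(e+|y|)\ln^2(e+|y|)} .
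$$

Since $1/\beta\le c(1+|y|^{2s})$, the integrals $\int I/\beta$ and $\int J/\alpha$ are bounded on $\mathcal C$.

In Eq. (16), take $v$ to be $|p\rangle$ truncated to $|\xi|\le M$, and take $u$ to be $|x\rangle$ truncated to $|\eta|\le M$. Both squared norms equal $M/\pi$, so Eq. (17) gives $\mathrm{Var}\,\hat K\le cM/N$.

The bias is the omitted part of the absolutely convergent integral

$$
\langle p|\rho|x\rangle=\frac1{2\pi}\iint e^{-ip\xi-ix\eta}\,\langle\xi|\rho|\eta\rangle\,d\xi\,d\eta .
$$

We have $|\langle\xi|\rho|\eta\rangle|\le\sqrt{I(\xi)J(\eta)}$. The Cauchy-Schwarz inequality and Eq. (28) give $\int_{|\xi|>M}\sqrt I\le cM^{1/2-s}$, and likewise for $J$. The squared bias is therefore at most $cM^{1-2s}$. With $M=N^{1/2s}$, the mean squared error is at most $cN^{-1+1/2s}$, uniformly over $\mathcal C$ and over the plane.

For the converse, fix any point $(x,p)$. We use the standard reduction to a test between two states. Smoothly truncating the Fourier transform of the Gaussian gives a normalized Schwartz function $\psi_0$ with these properties:

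- $\tilde\psi_0$ has compact support;
- $\psi_0$ satisfies Eq. (28) strictly;
- $\tilde\psi_0(p)\ne0$.

Let $g$ be a normalized function whose Fourier transform is smooth, nonnegative and supported in $[1,2]$. Then $g(0)>0$. Put

$$
h(\xi)=\sqrt M\,g\big(M(\xi-x)\big),\qquad
\psi_\pm=\sqrt{1-\epsilon^2}\,\psi_0\pm\epsilon h,\qquad \epsilon=\kappa M^{-s}=\kappa N^{-1/2}.
$$

For large $N$, we have $h\perp\psi_0$ and $\tilde h(p)=0$. The square root of the left side of Eq. (28) is a norm on wave functions, and $h$ has norm at most $cM^s$. Both $\psi_\pm$ therefore belong to $\mathcal C$ for a small fixed $\kappa\le1/2$. Their KR distributions satisfy

$$
|K_+(x,p)-K_-(x,p)|=\sqrt{2/\pi}\,\sqrt{1-\epsilon^2}\;|\tilde\psi_0(p)|\,g(0)\,\epsilon\sqrt M .
$$

The overlap of the two $N$-photon states is $(1-2\epsilon^2)^N\ge1/2$. By Helstrom's bound [19], every measurement confuses them with average probability at least $(1-\sqrt3/2)/2>0.06$. Any estimate defines a test by selecting the nearer of $K_\pm(x,p)$. For one of the two states, its mean squared error is thus at least $0.06\,|K_+-K_-|^2/4\ge cN^{-1+1/2s}$.

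**Result 4.** *On the class (28), the minimax mean squared error for $K(x,p)$ has the exact order $N^{-1+1/2s}$. The lower bound holds for all joint measurements and all estimators, even when the point is announced in advance. One fixed interferometer, independent of $s$, $L$ and $N$, attains this order at every point of the plane from the same data.*

For beams constrained only by their rms widths, $s=1$. An rms error $\delta$ then requires of order $\delta^{-4}$ photons, and this number suffices.

## V. Discussion and Conclusions

The sum law has a simple origin. After division by the known ancilla factors, the noise density on the camera is proportional to $I(\xi)/\beta(\xi)+J(\eta)/\alpha(\eta)$. Each term is integrable in one variable. A Fourier transform of the image therefore accumulates noise over the width of one window at a time. Local averaging of the same image does not have this property. Neither does the interference of two near fields.

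The analysis assumes ideal detectors and one unknown transverse coordinate. The exact constant in Result 2 concerns unbiased estimation at high resolution, with optics matched to the beam. For mixed states it concerns measurements made one photon at a time, and we do not claim it for entangled measurements such as those of Ref. [11]. Result 4 needs neither unbiasedness nor this restriction on the measurement, but it determines only the order of the error. The comparisons in Sec. IV B refer to the standard unbiased readouts at a given resolution. We have not determined the minimax risk of the earlier instruments under biased processing.

In conclusion, the whole KR distribution can be measured directly, without scanning, at a photon cost that is additive in the two resolving powers. This cost is the least that quantum mechanics allows for the measurements considered, and for Gaussian Schell-model beams it is reached with lenses, a prism, a graded splitter, mode shapers and cameras.
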